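\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cs}{c_\mathrm{s}}
\newcommand{\uf}{u_\mathrm{f}}
\newcommand{\ui}{u_\mathrm{i}}
\newcommand{\tf}{t_\mathrm{f}}
\newcommand{\ti}{t_\mathrm{i}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal scale-invariant window in a quantum field simulator for cosmology with analog Transplanckian physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional Bose-Einstein condensate with time-dependent contact interactions simulates a cosmological spacetime, but its scale-factor is confined to a range of $N$ e-foldings and its dispersion relation is superluminal. An exponential expansion and a power-law contraction are known to give scale-invariant spectra over wavenumber ratios of order $\ee^{N}$ and $\ee^{N/3}$, and Transplanckian damping narrows the first of these windows further. We determine, up to constant factors, the widest scale-invariant window that any history can produce from the vacuum in full Bogoliubov theory. Its width is $\ee^{5N/3}$ if the window consists of phonons at all times. If instead the shortest available healing length $\xi_\mathrm{min}$ is the limiting factor, a window that ends at $k_2$ has width $(k_2\xi_\mathrm{min})^{-3}$. A single formula covers both cases and the regime between them. The optimum is attained, for any prescribed flatness, by an explicit history with two bounces. No other history exceeds it, as we prove from the spectral measure of an associated Dirac operator. Monotone expansions are limited to $\ee^{N}$ and $(k_2\xi_\mathrm{min})^{-1}$, so that Transplanckian damping cannot be removed by reshaping the ramp. The range of e-foldings needed for a window of width $R$ is thereby lowered from $\ln R+\mathcal{O}(1)$ to the optimal value $\frac35\ln R+\mathcal{O}(1)$.
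\end{abstract}
\maketitle

\section{Introduction}

Sound waves in a Bose-Einstein condensate (BEC) behave like a massless field in a curved spacetime, which makes it possible to study cosmological particle production in the laboratory \cite{Barcelo,Tolosa,Viermann,Sparn}. A prominent goal is the scale-invariant spectrum that inflation generates from the vacuum \cite{Mukhanov}. In cosmology, this spectrum survives a modified dispersion relation if the cut-off is well separated from the horizon scale \cite{Martin,Niemeyer}. In a condensate whose scattering length is varied, the cut-off is the healing length, and it changes along with the scale-factor.

Schmidt and Floerchinger \cite{SF} analyzed this situation in Bogoliubov theory for two histories in $(2+1)$ dimensions. In the acoustic limit, an exponential expansion by $N$ e-foldings is scale-invariant over a ratio $\ee^{N}$ of wavenumbers. The dual contraction, of the type found by Wands \cite{Wands}, is scale-invariant over a ratio $\ee^{N/3}$. From numerical integration and an auxiliary analytic model, they found that dispersion damps the spectrum of the expansion in the ultraviolet. They estimated that one decade requires four to six e-foldings of expansion, or about fifteen of contraction, and left open whether other histories can do better.

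Related work has gone in several directions. Chandran and Fischer studied the same two histories in dipolar condensates \cite{Chandran}, and Zhai \emph{et al.}\ solved the Bogoliubov modes of an exponential ramp exactly \cite{Zhai}. Without dispersion, a history can be reconstructed from its complex scattering data \cite{SF2}. Ageeva and Stepanov constructed families of histories with equal particle numbers and bounded the particle production of a bounce from below \cite{Ageeva}. Necessary conditions for scale-invariance in an expanding universe were given in \cite{Geshnizjani}. We are not aware of a result that determines how wide a scale-invariant window can be when the history is arbitrary.

Here we answer this question for the simulator of \cite{SF}, with the Bogoliubov dispersion included. The only restriction on the history is that the speed of sound stays between two given values. We construct a history that exceeds the window of the exponential expansion by a factor that grows exponentially with $N$, and we prove that no history improves on it by more than a constant factor.

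\emph{Outline.} Section~\ref{sec:setup} defines the problem and states the results. Section~\ref{sec:cascade} constructs the optimal history, and Sec.~\ref{sec:limits} proves the matching bound. Section~\ref{sec:conclusion} concludes. The estimates used along the way are proven in the appendices.

\emph{Notation.} We set $\hbar=2m=1$. We write $A\lesssim B$ or $A=\mathcal{O}(B)$ if $|A|\le CB$ with a numerical constant $C$ that depends on no parameter and no history, and $A\asymp B$ if $A\lesssim B\lesssim A$. Any dependence of a constant on a parameter is stated.

\section{Scale invariance with a bounded scale-factor}
\label{sec:setup}

\subsection{Mode dynamics and power spectrum}

A homogeneous condensate with sound speed $\cs(t)$ has the analog scale-factor $a=1/\cs$ and the healing length $\xi=\sqrt2/\cs$. With $E=k^2$ and $\gamma(t)=\cs^2(t)$, its density and phase modes obey \cite{SF}
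\begin{equation}
\dot w_k=Ev_k,\qquad \dot v_k=-(E+\gamma)w_k .
\end{equation}
The function $W=w_k/k$ is therefore a parametric oscillator,
\begin{equation}
\ddot W+\omega^2W=0,\qquad \omega^2=E\,(E+\gamma(t)).
\label{eq:osc}
\end{equation}
The condensate is static and in its ground state for $t\le\ti$, where $W=\ee^{-\ii\omega t}/\sqrt{2\omega}$. At the final time, the power spectrum of the phase field is
\begin{equation}
P(k)=\frac{k^2|v_k(\tf)|^2}{2\pi}=\frac{Q(E)}{2\pi},\qquad Q=|\dot W(\tf)|^2 .
\label{eq:P}
\end{equation}
It can be read off from density correlations, since holding $\cs$ fixed for a further quarter period turns $\dot W/\omega$ into $W$.

Reference~\cite{SF} uses the spectrum of a rescaled mode,
\begin{equation}
P_\psi(k)=P(k)\big/\big(1+\tfrac12k^2\xi^2(\tf)\big).
\end{equation}
The two spectra agree within a factor of two for $k\xi(\tf)\le\sqrt2$. For much larger $k$, $P_\psi$ is flat even in a static condensate, where $P=\omega/4\pi$ gives $P_\psi\to\cs^2/4\pi$. This is also the height of the far ultraviolet plateau found in \cite{SF}. We therefore formulate the problem in terms of $P$.

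\subsection{Admissible histories}

We call a history \emph{admissible} if $\cs(t)$ is piecewise continuous, is constant before some $\ti$, and satisfies
\begin{equation}
0<c_-\le\cs(t)\le c_+,\qquad N\equiv\ln(c_+/c_-).
\end{equation}
Jumps, bounces and resonant driving are allowed, and the duration is arbitrary. Thus $N$ measures the \emph{range} of the scale-factor, and the coupling constant is varied by a factor of at most $\ee^{2N}$. We write $\gamma_\pm=c_\pm^2$ and $\omega_\pm(E)=\sqrt{E(E+\gamma_\pm)}$.

Let the window be $k_1\le k\le k_2$, with $E_j=k_j^2$. Its upper edge defines
\begin{equation}
\begin{gathered}
\Omega=\omega_-(E_2),\qquad \bar\gamma=\gamma_++E_2,\\
\ee^{2N_2}=\frac{\bar\gamma}{\gamma_-+E_2}=\frac{E_2\bar\gamma}{\Omega^2},\qquad \sigma=\frac{\bar\gamma}{\Omega}.
\end{gathered}
\label{eq:params}
\end{equation}
Here $N_2\le N$ is the range of e-foldings of the dispersive scale-factor $k/\omega$ at $k=k_2$. For $k_2\ll c_+$, $\sigma$ is the initial scale-separation parameter of \cite{SF} for an expansion that starts at $c_+$ with Hubble rate $\Omega$.

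\subsection{Optimal width}

The width of the best possible window is
\begin{equation}
\RR=\ee^{N_2}\min\{\ee^{2N/3},\sigma\},
\label{eq:R}
\end{equation}
in the following precise sense.

\emph{Result 1 (attainability).} For every $0<\epsilon<1$ there is a number $\delta>0$, depending only on $\epsilon$, with the following property. Whenever $\delta\RR>1$, the history of Sec.~\ref{sec:cascade} is admissible and gives
\begin{equation}
\left|\frac{2\pi^2P(k)}{H}-1\right|\le\epsilon
\quad\text{for}\quad \frac{k_2}{\delta\RR}\le k\le k_2 ,
\label{eq:result1}
\end{equation}
where $H$ is the Hubble rate parameter of its last stage. The same holds for $P_\psi$. With $\ee^{N_2}$ in place of $\RR$, the statement holds for an exponential expansion.

\emph{Result 2 (optimality).} If an admissible history gives $\max P\le\Lambda\min P$ on $[k_1,k_2]$, then
\begin{equation}
k_2/k_1\lesssim\Lambda^2\,\RR .
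\label{eq:result2}
\end{equation}
If the scale-factor is non-decreasing, then
\begin{equation}
k_2/k_1\lesssim\Lambda\,\ee^{N_2}.
\label{eq:monotone}
\end{equation}
Both bounds also apply to $P_\psi$ if $k_2\xi(\tf)\le\sqrt2$.

Table~\ref{tab:regimes} lists the regimes of Eq.~\eqref{eq:R}. Since $\RR\le\ee^{5N/3}$, with $\RR\asymp\ee^{5N/3}$ for $k_2\le c_-$, the smallest range that yields a window of width $R$ at a fixed tolerance is
\begin{equation}
N_\mathrm{min}=\tfrac35\ln R+\mathcal{O}(1),
\label{eq:Nmin}
\end{equation}
with a remainder that depends on the tolerance. Monotone expansions need $\ln R+\mathcal{O}(1)$.

\begin{table}[b]
\caption{Largest width $k_2/k_1$ of a scale-invariant window, up to factors that depend only on the tolerance. Here $\varrho=k_2\xi_\mathrm{min}$ with $\xi_\mathrm{min}=\sqrt2/c_+$.}
\label{tab:regimes}
\begin{ruledtabular}
\begin{tabular}{lcc}
Upper edge & Monotone expansions & All histories\\ \hline
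$\varrho\le\ee^{-N}$ & $\ee^{N}$ & $\ee^{5N/3}$\\
$\ee^{-N}\le\varrho\le\ee^{-N/3}$ & $\varrho^{-1}$ & $\ee^{2N/3}\varrho^{-1}$\\
$\ee^{-N/3}\le\varrho\le1$ & $\varrho^{-1}$ & $\varrho^{-3}$\\
$1\le\varrho$ & $1$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

For later use we note that
\begin{equation}
\ee^{5N_2/3}\le\RR\le\sqrt2\,\ee^{3N_2}.
\label{eq:Rrange}
\end{equation}
The lower bound follows from $N\ge N_2$ and $\sigma\ge\ee^{2N_2}$. For the upper bound, use $\ee^{N}\le\sqrt2\,\ee^{N_2}$ if $k_2\le c_-$, and $\sigma\le\sqrt2\,\ee^{2N_2}$ otherwise.

\section{A cascade of dual cosmologies}
\label{sec:cascade}

\subsection{Duality transformations}

Let $x$ be conformal time counted backwards, $\dd x=-\cs\dd t$. We write $x=x_1u$ and $\cs=\bar c\,c(u)$ with constants $x_1$ and $\bar c$, and set $\kappa=kx_1$ and $H=\bar c/x_1$. The history starts at $u=\ui$ and ends at $u=\uf<\ui$. In this section and in Appendices~\ref{app:profile} and \ref{app:disp}, a prime denotes $\dd/\dd u$. Measuring $W$ in units of $H^{-1/2}$ and $V=-\dot W$ in units of $H^{1/2}$, Eq.~\eqref{eq:osc} becomes
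\begin{equation}
W'=V/c,\qquad V'=-\kappa^2c\,(1+\zeta)\,W,
\label{eq:system}
\end{equation}
and $Q=H|V(\uf)|^2$. The dispersion enters only through
\begin{equation}
\zeta=\frac{k^2}{\cs^2}=\frac{(\kappa u)^2}{\Sigma^2(u)},\qquad \Sigma=\cs x=\frac{\sqrt2\,x}{\xi},
\label{eq:zeta}
\end{equation}
where $\Sigma$ is the instantaneous scale-separation parameter.

For $\zeta=0$, two transformations map solutions of Eq.~\eqref{eq:system} for one history onto solutions for another. With $f(\uf)=1$ and a constant $b\ge0$, they are
\begin{align}
\text{I:}\quad &f'=bc,\qquad \tilde c=c/f^2,\nonumber\\
&\tilde W=fW+bV/\kappa^2,\qquad \tilde V=V/f, \label{eq:mapI}\\
\text{II:}\quad &f'=b/c,\qquad \tilde c=cf^2,\nonumber\\
&\tilde W=W/f,\qquad \tilde V=fV-bW, \label{eq:mapII}
\end{align}
as one checks by differentiation. Transformation I is the duality of Wands \cite{Wands}, an instance of double commutation \cite{Gesztesy}. Transformation II is the same operation after $a\to1/a$, which exchanges the field and its momentum \cite{Brustein,SF2}.

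Both have unit determinant. In the variables
\begin{equation}
(n_1,n_2)=\big(\sqrt{\kappa c}\,W,\;V/\sqrt{\kappa c}\big)
\label{eq:n}
\end{equation}
they are shears: I sends $n_1\to n_1+n_2f'/(\kappa f)$, and II sends $n_2\to n_2-n_1f'/(\kappa f)$. They therefore preserve the vacuum in the remote past whenever $f'/f\to0$.

\subsection{History with two bounces}

We start from the exponential expansion $c_0(u)=u$, whose Hubble rate is $H$, and apply I, II and I in turn:
\begin{equation}
\begin{aligned}
f_1&=1+b_1\int_{\uf}^u c_0, & c_1&=c_0/f_1^2,\\
f_2&=1+b_2\int_{\uf}^u 1/c_1, & c_2&=c_1f_2^2,\\
f_3&=1+b_3\int_{\uf}^u c_2, & c_3&=c_2/f_3^2 .
\end{aligned}
\label{eq:cascade}
\end{equation}
The constants are fixed by one parameter $L$,
\begin{equation}
b_1=2,\quad b_2=L^{-4},\quad b_3=L^{-8/5},\quad \ui=L^2 .
\end{equation}
For $\uf\le1\le L$ and $L^{-4}\ln(1/\uf)\le1$, we show in Appendix~\ref{app:profile} that
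\begin{equation}
c_3(u)\asymp
\begin{cases}
u, & \uf\le u\le1,\\
u^{-3}, & 1\le u\le L,\\
u^5L^{-8}, & L\le u\le L^{8/5},\\
u^{-7}L^{56/5}, & L^{8/5}\le u ,
\end{cases}
\label{eq:profile}
\end{equation}
and that, for $j=1,2,3$,
\begin{equation}
u\,f_j'/f_j\lesssim1,\quad u\,|(\ln c_3)'|\lesssim1,\quad u^2|(\ln c_3)''|\lesssim1 .
\label{eq:slow}
\end{equation}
In laboratory time, the analog universe contracts, bounces, expands, contracts again and bounces into an exponential expansion. The last two stages are the two scenarios of \cite{SF}. Their smooth combination $c_1$ belongs to the family found by Wands \cite{Wands}. The gain comes from letting all four stages pass through the same range of scale-factors.

The vacuum mode of $c_0$ is given by Hankel functions,
\begin{equation}
W_0=\frac{\sqrt\pi}{2}H^{(1)}_0(\kappa u),\qquad V_0=-\frac{\sqrt\pi}{2}\,\kappa u\,H^{(1)}_1(\kappa u).
\end{equation}
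At $u=\uf$ all $f_j$ equal one. Equations~\eqref{eq:mapI} and \eqref{eq:mapII} then give the exact acoustic result for the history $c_3$, extended to $u\to\infty$,
\begin{equation}
V_3(\uf)=\Big(1-\frac{2}{\kappa^2L^4}\Big)V_0(\uf)-\frac{W_0(\uf)}{L^4}.
\label{eq:exact}
\end{equation}
For $\kappa\uf\ll1$ one has $|V_0|^2\simeq1/\pi$, while $W_0$ is only logarithmically large. The de Sitter plateau $P=H/2\pi^2$ thus extends down to a resonance at $\kappa\simeq\sqrt2/L^2$. Its width is of order $L^2/\uf$. The range of $c_3$ allows $\uf\sim\ee^{-N}$ and $L\sim\ee^{N/3}$, which explains the exponent $5/3$.

\subsection{Dispersive effects}

We now restore $\zeta$, switch the history on at $\ui$, and prove Result~1. Let $X\ge2$ and $K\ge1$ be two large numbers. By Eq.~\eqref{eq:profile}, $c_3\le C_0$ for a numerical constant $C_0$. We choose
\begin{equation}
\begin{aligned}
\uf&=K\ee^{-N_2}, & L^2&=K^{-2}\min\{\ee^{2N/3},\sigma\},\\
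\bar c&=c_+/C_0, & x_1&=(Xk_2\uf)^{-1}.
\end{aligned}
\label{eq:choice}
\end{equation}
Suppose that $\RR$ is sufficiently large in terms of $X$ and $K$. Then $N_2$ is large by Eq.~\eqref{eq:Rrange}. Since $L^2\ge K^{-2}\ee^{2N_2/3}$, we may assume
\begin{equation}
\ee^{N_2}\ge2,\quad \uf\le1\le L,\quad L^{-4}\ln(L^2/\uf)\le1/X .
\label{eq:conditions}
\end{equation}

\paragraph{Admissibility.} On $[\uf,L^2]$, Eq.~\eqref{eq:profile} gives
\begin{equation}
c_+\ge\cs\gtrsim c_+\min\{\uf,L^{-3}\}\ge Kc_- .
\end{equation}
The history is therefore admissible for large $K$.

\paragraph{Scale separation.} Equation~\eqref{eq:profile} also gives $uc_3\gtrsim\min\{\uf^2,L^{-2}\}$ on $[\uf,L^2]$. From Eqs.~\eqref{eq:params} and \eqref{eq:choice}, both $\uf$ and $(\uf L^2)^{-1}$ are at least $Kk_2/\sqrt{\bar\gamma}$. Moreover, $\ee^{N_2}\ge2$ implies $c_+^2\ge3\bar\gamma/4$. Hence
\begin{equation}
\Sigma\gtrsim\frac{c_+}{Xk_2}\min\Big\{\uf,\frac1{\uf L^2}\Big\}\gtrsim\frac KX
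\label{eq:Sigma}
\end{equation}
during the entire history.

\paragraph{Spectrum.} Consider the band
\begin{equation}
X/L^2\le\kappa\le1/(X\uf),
\label{eq:band}
\end{equation}
which ends at $k=k_2$ and has the width $\RR/(X^2K^3)$. In this band, Eqs.~\eqref{eq:exact} and \eqref{eq:conditions} and the small-argument forms of the Hankel functions give
\begin{equation}
\pi|V_3(\uf)|^2=1+\mathcal{O}(1/X).
\label{eq:acoustic}
\end{equation}
Each mode of the band reaches $\kappa u=X$ at a point $u_X\in[\uf,\ui]$. For $u\le u_X$, Eqs.~\eqref{eq:zeta} and \eqref{eq:Sigma} give $\zeta\lesssim X^4/K^2$. For $u\ge u_X$ the dispersion may be strong, but the evolution is adiabatic. Appendix~\ref{app:disp} combines the two regimes into
\begin{equation}
\left|\frac{2\pi^2P(k)}{H}-1\right|\le\frac CX+\frac{C(X)}{K^2},
\label{eq:error}
\end{equation}
valid for large $X$ and for $K$ large in terms of $X$. The same bound holds for $P_\psi=P/(1+\zeta(\uf))$.

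Given $\epsilon$, we first choose $X$ and then $K$ so that the error is below $\epsilon$. We then take $\delta\le X^{-2}K^{-3}$ so small that $\delta\RR>1$ enforces Eq.~\eqref{eq:conditions}. This proves Eq.~\eqref{eq:result1}. For the exponential expansion the same argument applies with all $b_j=0$, $\ui=L=1$ and $\bar c=c_+$. The last condition in Eq.~\eqref{eq:conditions} is then not needed, and the band has the width $\ee^{N_2}/(X^2K)$.

\section{Limits for arbitrary histories}
\label{sec:limits}

We turn to Result~2. The idea is to read $1/P$ as a spectral density, as in the theory of Krein strings \cite{KacKrein}. A wide plateau makes this density small over many scales. The bound $\cs\le c_+$ then forces a large spectral weight below $E_1$, and the bound $\cs\ge c_-$ together with the dispersion limits how low this weight can lie.

\subsection{Spectral representation}

Let $s=\tf-t\ge0$. In this section and in Appendices~\ref{app:weyl} and \ref{app:negative}, a prime denotes $\dd/\dd s$. For $\im z>0$, let $W$ be the solution of
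\begin{equation}
W''+z(z+\gamma(s))W=0
\label{eq:complex}
\end{equation}
that is proportional to $\exp(\ii s\sqrt z\sqrt{z+\gamma})$ in the initial static region. It decays as $s\to\infty$, and for $z\to E>0$ it becomes the vacuum mode. The vector
\begin{equation}
Y_z=\frac1{W'(0)}\begin{pmatrix}zW\\ W'\end{pmatrix}
\end{equation}
solves $\mathcal DY_z=zY_z$ as a differential equation, where
\begin{equation}
\mathcal D=\begin{pmatrix}-\gamma(s)&-\partial_s\\ \partial_s&0\end{pmatrix}.
\end{equation}
This Dirac operator is self-adjoint on vectors $F=(F_1,F_2)$ in $L^2(0,\infty)$ with the boundary condition $F_2(0)=0$. Its Weyl function is
\begin{equation}
h(z)=-zW(0)/W'(0).
\end{equation}

We use the standard expansion theorem for such operators \cite{Levitan,Weidmann}. Let $\Phi_E$ be the real solution of $\mathcal D\Phi_E=E\Phi_E$ with $\Phi_E(0)=(1,0)$. There is a positive measure $\mu$ on the real line such that $F\mapsto\hat F(E)=\int\Phi_E\cdot F\,\dd s$ is unitary onto $L^2(\mu)$ and turns $\mathcal D$ into multiplication by $E$. Furthermore, $\hat Y_z=-1/(E-z)$ and
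\begin{equation}
h(z)-h(\tilde z)=\int\Big(\frac1{E-z}-\frac1{E-\tilde z}\Big)\dd\mu(E).
\label{eq:herglotz}
\end{equation}
In particular, $\|Y_z\|^2=\im h(z)/\im z$.

For $E>0$, the Wronskian of the vacuum mode, $\im(W^*W')=1/2$, gives $\im h(E)=E/2Q$. Stieltjes inversion then yields
\begin{equation}
\dd\mu(E)=\frac{E\,\dd E}{2\pi Q(E)},\qquad E>0 .
\label{eq:density}
\end{equation}
The measure also lives on negative energies, about which a plateau of $P$ says nothing directly. This difficulty is caused by the dispersion.

\subsection{Estimates that hold for every history}

For $y>0$, define $A(y)>0$ and $0<\vartheta(y)<\pi$ by
\begin{equation}
h(\ii y)=-A(y)\,\ee^{-\ii\vartheta(y)} .
\end{equation}
Appendix~\ref{app:weyl} proves that every admissible history satisfies
\begin{gather}
A(y)\lesssim y/\omega_-(y), \label{eq:E1}\\
A(y)\lesssim A(\tilde y)\lesssim(\tilde y/y)A(y)\quad\text{for }y\le\tilde y, \label{eq:E2}
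\end{gather}
and, on the ray $z=r\ee^{\ii\pi/4}$,
\begin{equation}
|h(z)|\asymp A(r),\qquad \im\big[h(z)/z\big]\gtrsim1/\omega_+(r).
\label{eq:E3}
\end{equation}
Since $\im h(\ii y)=\int y\,\dd\mu/(E^2+y^2)$, we have
\begin{equation}
\mu([-y,y])\le2yA(y)\lesssim y^2/\omega_-(y).
\label{eq:mass}
\end{equation}
The right-hand side is at most $y^{3/2}/c_-$. So $\mu$ has no atom at zero, $1/|E|$ is locally integrable, and $h(\ii y)\to0$ as $y\to0$. Letting $\tilde z=\ii y\to0$ in Eq.~\eqref{eq:herglotz} gives
\begin{equation}
\im\frac{h(z)}z=\im z\int\frac{\dd\mu(E)}{E\,|E-z|^2}.
\label{eq:signed}
\end{equation}

Appendix~\ref{app:negative} controls the negative energies. It proves two inequalities in which only $E>0$ appears,
\begin{align}
\frac{A^2(y)\,\omega_-(y)}{y^2}&\lesssim\int_{E>0}\frac{y^2+E^2\sin^2\vartheta(y)}{(E^2+y^2)^2}\,\dd\mu, \label{eq:E4}\\
A(y)\sin\vartheta(y)&\lesssim\int_{E>0}\frac{y\,\dd\mu}{E^2+y^2}. \label{eq:E5}
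\end{align}

\subsection{Height of the plateau and monotone expansions}

Assume now that $\max Q\le\Lambda\min Q$ on $[E_1,E_2]$. We may take $E_2\ge2E_1$, since there is nothing to prove otherwise. Equations~\eqref{eq:density} and \eqref{eq:mass} give
\begin{equation}
\frac{E_2^2}{\max Q}\lesssim\mu([E_2/2,E_2])\lesssim\frac{E_2^2}\Omega .
\end{equation}
Throughout the window we therefore have
\begin{equation}
Q(E)\gtrsim q\equiv\Omega/\Lambda .
\label{eq:height}
\end{equation}

If the scale-factor is non-decreasing, then $\omega$ is non-increasing, and so is the energy $|\dot W|^2+\omega^2|W|^2$ (compare the bounds for monotone frequencies in \cite{Visser}). Its initial value is at most $\omega_+(E)$. Hence
\begin{equation}
\Omega/\Lambda\lesssim Q(E_1)\le\omega_+(E_1)\le k_1\sqrt{\bar\gamma},
\end{equation}
which is Eq.~\eqref{eq:monotone}.

For a general history, put $A_1=A(E_1)$ and $\mathcal L=1+\ln(E_2/E_1)$. Equations~\eqref{eq:density}, \eqref{eq:mass} and \eqref{eq:height} imply
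\begin{equation}
\mu([0,E_1])\le2E_1A_1,\qquad \mu((E_1,y])\lesssim y^2/q
\end{equation}
for all $y\ge E_1$. For $y>E_2$ this uses $\omega_-(y)\ge\Omega$. In addition, $\int_{E>E_2}\dd\mu/E^2\le2A(E_2)/E_2\lesssim1/q$. Summing over dyadic intervals, we find for $y\ge E_1$
\begin{align}
\int_{E>E_1}\frac{y\,\dd\mu}{E(E^2+y^2)}&\lesssim\frac1q, \label{eq:S1}\\
\int_{E>0}\frac{y^2\dd\mu}{(E^2+y^2)^2}&\lesssim\frac{E_1A_1}{y^2}+\frac1q, \label{eq:S2}\\
\int_{E>0}\frac{\dd\mu}{E^2+y^2}&\lesssim\frac{E_1A_1}{y^2}+\frac{\mathcal L}q. \label{eq:S3}
\end{align}

\subsection{Spectral weight below the plateau}

On the ray $z=r\ee^{\ii\pi/4}$, Eq.~\eqref{eq:signed} reads
\begin{equation}
G(r)\equiv\sqrt2\,r\im\frac{h(z)}z=\int\frac{\dd\mu(E)}{E\,\Pi(E/r)},
\end{equation}
where $\Pi(p)=1-\sqrt2\,p+p^2\asymp1+p^2$. The function $\Pi$ decreases for $p\le1/\sqrt2$. Let $r\ge r_1\equiv\sqrt2E_1$. For every nonzero $E\le E_1$, of either sign, it follows that
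\begin{equation}
\frac1{E\,\Pi(E/r)}\le\frac1{E\,\Pi(E/r_1)} .
\end{equation}
The energies $E>E_1$ contribute positively to $G(r_1)$, and they contribute $\mathcal{O}(r/q)$ to $G(r)$ by Eq.~\eqref{eq:S1}. Thus $G(r)\le G(r_1)+\mathcal{O}(r/q)$.

Equations~\eqref{eq:E2} and \eqref{eq:E3} give $G(r_1)\lesssim A_1$. They also give $G(r)\gtrsim\sqrt{r/\bar\gamma}$ for $r\le E_2$. With a numerical constant $C_1\ge1$ we obtain
\begin{equation}
\sqrt{r/\bar\gamma}\le C_1(A_1+r/q),\qquad r_1\le r\le E_2 .
\label{eq:weightineq}
\end{equation}
We choose $r=q^2/(4C_1^2\bar\gamma)$. This is at most $E_2$, because
\begin{equation}
q^2/\bar\gamma=E_2\,\Lambda^{-2}\ee^{-2N_2}.
\label{eq:qscale}
\end{equation}
If $r<r_1$, then $k_2/k_1\lesssim\Lambda\ee^{N_2}$ and Eq.~\eqref{eq:result2} holds. Otherwise Eq.~\eqref{eq:weightineq} applies and yields
\begin{equation}
A_1\gtrsim q/\bar\gamma .
\label{eq:weight}
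\end{equation}

\subsection{Position of the infrared edge}

For $y\ge E_1$ we have $A(y)\gtrsim A_1$. With $E_*=qA_1$, Eqs.~\eqref{eq:E5} and \eqref{eq:S3} give
\begin{equation}
\sin\vartheta(y)\lesssim E_1/y+\mathcal Ly/E_* .
\label{eq:angle}
\end{equation}
Equations~\eqref{eq:E4}, \eqref{eq:S2} and \eqref{eq:S3} give
\begin{equation}
A_1^2\,\omega_-(y)\le C_2\Big[E_1A_1+\frac{y^2}q\big(1+\mathcal L\sin^2\vartheta(y)\big)\Big].
\label{eq:key}
\end{equation}
By Eq.~\eqref{eq:E1}, we may enlarge the numerical constant $C_2$ so that $A_1\le C_2E_1/\omega_-(E_1)$. We now fix $y$ by
\begin{equation}
\omega_-(y)=2C_2E_1/A_1 ,
\label{eq:ydef}
\end{equation}
which ensures $y\ge E_1$. The first term on the right of Eq.~\eqref{eq:key} is then half of the left-hand side. Subtracting it and inserting Eq.~\eqref{eq:angle}, we find
\begin{equation}
E_1E_*\lesssim y^2+\mathcal LE_1^2+\mathcal L^3y^4/E_*^2 .
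\end{equation}
One of the three terms must be at least a fixed multiple of $E_1E_*$. If it is the third and $E_*\ge\mathcal L^3E_1$, then $y^4\gtrsim(E_1E_*)^2$. This leaves two cases.

\paragraph{The case $E_*\lesssim\mathcal L^3E_1$.} Equations~\eqref{eq:qscale} and \eqref{eq:weight} give $E_2/E_1\lesssim\Lambda^2\ee^{2N_2}\mathcal L^3$. Since $\mathcal L^3\lesssim(E_2/E_1)^{2/5}$, it follows that $k_2/k_1\lesssim\Lambda^{5/3}\ee^{5N_2/3}$. This is at most $\Lambda^2\RR$ by Eq.~\eqref{eq:Rrange}.

\paragraph{The case $E_1E_*\lesssim y^2$.} The dispersion relation implies both $y\le\omega_-(y)$ and $y\le\omega_-^2(y)/\gamma_-$. With Eq.~\eqref{eq:ydef}, these give
\begin{equation}
E_1\gtrsim qA_1^3,\qquad E_1^3\gtrsim qA_1^5\gamma_-^2 ,
\end{equation}
respectively. Inserting Eqs.~\eqref{eq:weight} and \eqref{eq:qscale}, we obtain
\begin{equation}
\frac{k_2}{k_1}\lesssim\Lambda^2\ee^{N_2}\min\big\{\sigma,(\bar\gamma/\gamma_-)^{1/3}\big\}.
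\end{equation}
If $E_2\le\gamma_+$, then $(\bar\gamma/\gamma_-)^{1/3}\le2^{1/3}\ee^{2N/3}$. If $E_2>\gamma_+$, then $\sigma\le2$. In either case Eq.~\eqref{eq:result2} follows, which completes the proof of Result~2.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have determined the largest scale-invariant window of the BEC simulator as a function of the available range of sound speeds and of the upper edge of the window. The construction and the bound agree up to factors that depend only on the tolerance. Both hold for the full Bogoliubov dispersion and for an initially static condensate.

Among monotone expansions, the exponential one is already optimal up to a constant. Its window ends at a width of order $\sigma^{1/2}$ once the dispersion dominates, which is where the Transplanckian damping of \cite{SF} sets in. That limit is therefore shared by all expanding histories. Bounces raise it to $\sigma^{3/2}$, and in the phonon regime they raise $\ee^{N}$ to $\ee^{5N/3}$. Additional bounces or resonant driving cannot improve either exponent.

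The results concern the linearized theory with a vacuum initial state. We have not optimized the constants, so Eq.~\eqref{eq:Nmin} does not by itself show that a decade of scale-invariance is within reach of present experiments. The gain in range also costs time: by Eq.~\eqref{eq:profile}, the history \eqref{eq:cascade} lasts for a time of order $L^{24/5}/H$. Optimizing the constants at a fixed duration, and including temperature and phonon interactions, are natural next steps.

\appendix

\section{Profile of the cascade}
\label{app:profile}

Since $f_1=1+u^2-\uf^2$ and $\uf\le1$, we have $f_1\asymp\max\{1,u\}^2$ and $uf_1'\le2f_1$. Thus $c_1\asymp\min\{u,u^{-3}\}$.

Next, $\int_{\uf}^u1/c_1\lesssim\ln(1/\uf)+\max\{1,u\}^4$. For $u\ge2$, the interval $[u/2,u]$ alone contributes at least a constant times $u^4$. With $L^{-4}\ln(1/\uf)\le1$ this gives
\begin{equation}
f_2\asymp\max\{1,u/L\}^4,\qquad uf_2'=L^{-4}f_1^2\lesssim f_2 .
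\end{equation}
Hence $c_2\asymp c_1$ for $u\le L$, and $c_2\asymp u^5L^{-8}$ for $u\ge L$.

In the same way, $\int_{\uf}^uc_2\lesssim1+u^6L^{-8}$, and the integral is at least a constant times $u^6L^{-8}$ for $u\ge2L$. Therefore
\begin{equation}
f_3\asymp\max\{1,u/L^{8/5}\}^6,\qquad uf_3'=b_3uc_2\lesssim f_3 .
\end{equation}
This proves Eq.~\eqref{eq:profile} and the first bound in Eq.~\eqref{eq:slow}.

Finally, let $\ell_j=f_j'/f_j$. Then
\begin{equation}
\begin{aligned}
(\ln c_j)'&=(\ln c_{j-1})'\mp2\ell_j,\\
\ell_j'&=\ell_j\big[\pm(\ln c_{j-1})'-\ell_j\big],
\end{aligned}
\end{equation}
with the upper signs for $j=1,3$ and the lower signs for $j=2$. The other two bounds in Eq.~\eqref{eq:slow} follow by induction from $(\ln c_0)'=1/u$.

\section{Dispersive corrections to the cascade}
\label{app:disp}

We prove Eq.~\eqref{eq:error} for a mode in the band \eqref{eq:band}. Let $(\varphi,p)$ be the real solution of Eq.~\eqref{eq:system} for $c=c_3$ with $(\varphi,p)=(1,0)$ at $\uf$. Define its action by
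\begin{equation}
\mathcal I(u)=\tfrac12\big(\hat\omega\varphi^2+p^2/\hat\omega\big),\qquad \hat\omega=\kappa c\sqrt{1+\zeta}.
\end{equation}
A superscript ``ac'' denotes the same quantities for $\zeta=0$.

For any solution $(W,V)$, the Wronskian $\varphi V-pW$ is constant and equals $V(\uf)$. The vacuum mode has $|W|^2=1/2\hat\omega$ and $V=\ii\hat\omega W$ at $\ui$. Evaluating the Wronskian there gives
\begin{equation}
Q=H\,\mathcal I(\ui).
\label{eq:QI}
\end{equation}
The mode $(W_3,V_3)$ approaches the same vacuum form as $u\to\infty$, because the shears below Eq.~\eqref{eq:n} tend to the identity. Hence $|V_3(\uf)|^2=\mathcal I^\mathrm{ac}(\infty)$, where the limit exists by the next estimate.

\subsection{Subhorizon regime}

Write $\sqrt{\hat\omega/2}\,\varphi+\ii p/\sqrt{2\hat\omega}=\sqrt{\mathcal I}\,\ee^{-\ii\theta}$, and set $\nu=\hat\omega/c$ and $g=\hat\omega'/2\hat\omega$. Equation~\eqref{eq:system} becomes
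\begin{equation}
(\ln\mathcal I)'=2g\cos2\theta,\qquad \theta'=\nu-g\sin2\theta ,
\end{equation}
which implies
\begin{equation}
\Big(\ln\mathcal I-\frac g\nu\sin2\theta\Big)'=-\Big(\frac g\nu\Big)'\sin2\theta+\frac{g^2}\nu\sin4\theta .
\label{eq:adiabatic}
\end{equation}
With $\mathcal J=1/(1+\zeta)\le1$, we have
\begin{equation}
g=\frac{\mathcal J}2(\ln c)',\qquad \frac g\nu=\frac{\mathcal J^{3/2}}{2\kappa}(\ln c)',
\end{equation}
and $|\mathcal J'|\le2|(\ln c)'|$. By Eq.~\eqref{eq:slow}, $|g/\nu|\lesssim1/\kappa u$, and the right-hand side of Eq.~\eqref{eq:adiabatic} is $\mathcal{O}(1/\kappa u^2)$. These bounds do not depend on the size of $\zeta$. Integrating from $u_X=X/\kappa$ gives
\begin{equation}
\ln\frac{\mathcal I(\ui)}{\mathcal I(u_X)}=\mathcal{O}\Big(\frac1X\Big),\quad
\ln\frac{\mathcal I^\mathrm{ac}(\infty)}{\mathcal I^\mathrm{ac}(u_X)}=\mathcal{O}\Big(\frac1X\Big).
\label{eq:sub}
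\end{equation}

\subsection{Horizon crossing and superhorizon regime}

Let $\bar\zeta\lesssim X^4/K^2$ be the maximum of $\zeta$ on $[\uf,u_X]$, and take $K$ so large that $\bar\zeta\le1$. Iterating Eq.~\eqref{eq:system} gives the convergent series $\varphi=\sum_{j\ge0}(-\kappa^2)^j\varphi_j$ and $p=\sum_{j\ge1}(-\kappa^2)^jp_j$, where $\varphi_0=1$ and
\begin{equation}
p_j=\int_{\uf}^uc\,(1+\zeta)\,\varphi_{j-1},\qquad \varphi_j=\int_{\uf}^up_j/c .
\end{equation}
All coefficients are non-negative. Each exceeds its acoustic value by a factor between $1$ and $(1+\bar\zeta)^j\le1+2^j\bar\zeta$. Hence
\begin{equation}
|\varphi-\varphi^\mathrm{ac}|\le\bar\zeta\varphi^\sharp,\qquad |p-p^\mathrm{ac}|\le\bar\zeta p^\sharp,
\label{eq:majorant}
\end{equation}
where $(\varphi^\sharp,p^\sharp)$ is the acoustic solution with $\kappa^2$ replaced by $-2\kappa^2$. It also bounds $|\varphi^\mathrm{ac}|$ and $|p^\mathrm{ac}|$.

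The transformations I and II remain valid after this replacement. Inverting them at $\uf$ shows that $(\varphi^\sharp,p^\sharp)$ is the image of the solution $(W^\sharp,V^\sharp)$ for $c_0=u$ with the data $(1+b_2/\kappa^2,\,b_2)$. This solution satisfies
\begin{equation}
\begin{aligned}
W^\sharp(u)={}&1+\frac{b_2}{\kappa^2}+b_2\ln\frac u{\uf}\\
&+2\kappa^2\int_{\uf}^u\frac{\dd u_1}{u_1}\int_{\uf}^{u_1}\dd u_2\,u_2W^\sharp(u_2).
\end{aligned}
\end{equation}
By Eqs.~\eqref{eq:conditions} and \eqref{eq:band}, the first line is at most $3$ for $u\le u_X$. Iteration then bounds the solution by modified Bessel functions,
\begin{equation}
\begin{aligned}
0\le W^\sharp&\le3I_0(\sqrt2\kappa u),\\
0\le V^\sharp&\le1+3\sqrt2\,\kappa u\,I_1(\sqrt2\kappa u).
\end{aligned}
\end{equation}
At $u_X$ we have $\kappa c_0=X$, so the variables \eqref{eq:n} of this solution are bounded by a function of $X$ alone. The three shears have off-diagonal entries $\mathcal{O}(1/X)$ by Eq.~\eqref{eq:slow}. The variables \eqref{eq:n} of $(\varphi^\sharp,p^\sharp)$ are therefore bounded by a function of $X$ as well. Equation~\eqref{eq:majorant}, together with $1\le\hat\omega/\hat\omega^\mathrm{ac}\le1+\bar\zeta$, now gives
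\begin{equation}
|\mathcal I(u_X)-\mathcal I^\mathrm{ac}(u_X)|\le C(X)\,\bar\zeta .
\end{equation}
Combined with Eqs.~\eqref{eq:acoustic}, \eqref{eq:QI} and \eqref{eq:sub}, this proves Eq.~\eqref{eq:error}.

\section{Estimates for the Weyl function}
\label{app:weyl}

Let $z=r\ee^{\ii\pi/4}$ or $z=\ii r$. Define
\begin{equation}
\begin{aligned}
\|\chi\|_r^2&=\int_0^\infty\big(|\chi'|^2+r(r+\gamma)|\chi|^2\big)\dd s,\\
\mathcal E(r)&=\min_{\chi(0)=1}\|\chi\|_r^2 .
\end{aligned}
\end{equation}
The integrand is at least $2\omega_-(r)|\chi\chi'|$, and $\ee^{-\omega_+(r)s}$ is a trial function. Hence $\omega_-(r)\le\mathcal E(r)\le\omega_+(r)$.

Integrating Eq.~\eqref{eq:complex} by parts gives
\begin{equation}
-W'(0)\chi^*(0)=\int_0^\infty\big(W'\chi'^*-z(z+\gamma)W\chi^*\big)\dd s .
\label{eq:form}
\end{equation}
The numbers $1$, $-z$ and $-z^2$ lie in a sector of opening at most $3\pi/4$. Taking $\chi=W$ therefore gives $|W(0)W'(0)|\gtrsim\|W\|_r^2\ge\mathcal E(r)|W(0)|^2$. Taking for $\chi$ the minimizer gives $|W'(0)|^2\le\mathcal E(r)\|W\|_r^2$. Together,
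\begin{equation}
|W'(0)/W(0)|\asymp\mathcal E(r),\qquad |h(z)|\asymp r/\mathcal E(r).
\label{eq:hE}
\end{equation}
This proves Eq.~\eqref{eq:E1} and the first part of Eq.~\eqref{eq:E3}. The origin of $s$ can be shifted, so that for all $s\ge0$
\begin{equation}
\omega_-(r)|W(s)|\lesssim|W'(s)|\lesssim\omega_+(r)|W(s)| .
\label{eq:local}
\end{equation}

\paragraph*{Dependence on the scale.} Since $\mathcal E$ is increasing, Eq.~\eqref{eq:hE} gives the second inequality in Eq.~\eqref{eq:E2}. For the first, let $\chi$ be the minimizer at $r$, which satisfies $0\le\chi\le1$. For $\tilde r\ge r$, the trial function $\chi\ee^{-\tilde rs}$ gives
\begin{equation}
\frac{\mathcal E(\tilde r)}{\tilde r}\le\frac2{\tilde r}\int\chi'^2+\int\gamma\chi^2+\frac32\le\frac72\,\frac{\mathcal E(r)}r,
\end{equation}
where we used $\mathcal E(r)\ge r$.

\paragraph*{Imaginary part on the diagonal ray.} For $z=r\ee^{\ii\pi/4}$ one has $\im[z(z+\gamma)]\ge|z(z+\gamma)|/\sqrt2$. Equations~\eqref{eq:form} and \eqref{eq:local} give
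\begin{equation}
\begin{aligned}
|W'(0)|^2\im\frac{h(z)}z&=\int\im[z(z+\gamma)]\,|W|^2\gtrsim\int|W''W|\\
&\gtrsim\frac1{\omega_+(r)}\int|W''W'|\ge\frac{|W'(0)|^2}{2\omega_+(r)} .
\end{aligned}
\end{equation}
This is the second part of Eq.~\eqref{eq:E3}.

\paragraph*{Decay on the imaginary axis.} For $z=\ii y$, the real part of Eq.~\eqref{eq:form}, with the origin shifted to $s$, is
\begin{equation}
-\re(W'W^*)(s)=\int_s^\infty\big(|W'|^2+y^2|W|^2\big).
\end{equation}
The integrand is at least $2y|WW'|$. By Eq.~\eqref{eq:local} it is also at least $2\beta\omega_-(y)|WW'|$, with a numerical constant $\beta>0$. Since $\int_s^\infty2|WW'|\ge|W(s)|^2$, we conclude that
\begin{equation}
|W(s)|\le|W(0)|\exp\big[-s\max\{y,\beta\omega_-(y)\}\big].
\label{eq:decay}
\end{equation}

\section{Control of negative energies}
\label{app:negative}

Let $F^\pm$ be the spectral projections of a vector $F=(F_1,F_2)$ onto positive and negative energies of $\mathcal D$. We first show that
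\begin{equation}
\|F_2\|-\|F_1\|\le\sqrt2\,\|F^+\| .
\label{eq:cone}
\end{equation}
This is a known property of block operators with ordered diagonal entries \cite{Adamjan,Kostrykin}, and the proof is short. The matrix $S=\mathrm{diag}(-1,1)$ preserves the domain of $\mathcal D$, and
\begin{equation}
\mathcal DS+S\mathcal D=\mathrm{diag}(2\gamma,0)\ge0 .
\end{equation}
The function $\tau\mapsto\langle\ee^{\tau\mathcal D}F^-,S\,\ee^{\tau\mathcal D}F^-\rangle$ is therefore non-decreasing for $\tau\ge0$, and it tends to zero as $\tau\to\infty$. Its value at $\tau=0$ is not positive, which means $\|F_2^-\|\le\|F_1^-\|$. The triangle inequality then gives $\|F_2\|-\|F_1\|\le\|F_1^+\|+\|F_2^+\|$, and Eq.~\eqref{eq:cone} follows.

Now fix $y>0$ and consider $Y=\ee^{\ii\vartheta}Y_{\ii y}$. Write its first component as $Y_1=\rho_1+\ii\rho_2$ with real functions $\rho_j$. By the definition of $\vartheta$, $\rho_1(0)=A$ and $\rho_2(0)=0$. Since $Y_1'=\ii yY_2$, the real vector $F=\im Y$ has the components
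\begin{equation}
F_1=\rho_2,\qquad F_2=-\rho_1'/y .
\end{equation}
Equation~\eqref{eq:decay} and the inequality $\rho_1'^2+y^2\rho_1^2\ge2y|\rho_1\rho_1'|$ give
\begin{equation}
\|\rho_1\|^2+\|\rho_2\|^2\le\frac{A^2}{2y},\qquad \|F_2\|^2+\|\rho_1\|^2\ge\frac{A^2}y .
\label{eq:norms}
\end{equation}
Subtracting these, we find $\|F_2\|^2-\|F_1\|^2\ge A^2/2y\ge\|F_1\|^2$. Hence $\|F_2\|\ge\sqrt2\|F_1\|$, and Eq.~\eqref{eq:cone} yields $\|F^+\|\gtrsim\|F_2\|$.

By Eq.~\eqref{eq:decay}, $|\rho_1|\le A/2$ at $s_0=\ln2/[\beta\omega_-(y)]$. The Cauchy-Schwarz inequality on $[0,s_0]$ gives $\|\rho_1'\|^2\ge A^2/4s_0$, so that
\begin{equation}
\|F^+\|^2\gtrsim A^2\omega_-(y)/y^2 .
\label{eq:Fplus}
\end{equation}
Because $\Phi_E$ is real, the spectral transform of $F$ is
\begin{equation}
\hat F(E)=-\im\frac{\ee^{\ii\vartheta}}{E-\ii y}=-\frac{y\cos\vartheta+E\sin\vartheta}{E^2+y^2}.
\end{equation}
Inserting this into $\|F^+\|^2=\int_{E>0}\hat F^2\dd\mu$ turns Eq.~\eqref{eq:Fplus} into Eq.~\eqref{eq:E4}.

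Finally, $|\hat F|\le|\hat Y|$ implies $\|F^+\|\le\|Y^+\|$. Equations~\eqref{eq:norms} and \eqref{eq:Fplus}, with $\omega_-(y)\ge y$, then give $\|Y_1\|\lesssim\|Y^+\|$. Applying Eq.~\eqref{eq:cone} to $Y$ gives $\|Y_2\|\lesssim\|Y^+\|$ as well. Thus
\begin{equation}
\frac{A\sin\vartheta}y=\|Y\|^2\lesssim\|Y^+\|^2=\int_{E>0}\frac{\dd\mu}{E^2+y^2},
\end{equation}
which is Eq.~\eqref{eq:E5}.

\end{document}
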